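\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{bbold}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Universality and Sign of the van der Waals Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum stress inside a dielectric has been predicted to contain an anomalous pressure, an analogue of dark energy. The prediction was made for planar and spherical media and for one particular renormalization. We determine the anomaly in smooth dispersive media of arbitrary contrast without assuming any symmetry. The known formula has no covariant extension to such media and can be avoided. Another anomalous pressure cannot be avoided. For slowly varying media its volume integral is fixed by the static $\varepsilon$ and $\mu$, whatever the law of dispersion. By writing this integral as a sum of squares we prove that it is strictly negative for every inhomogeneous isotropic medium. The vacuum energy of such a medium of size $\ell$ therefore always contains a negative term proportional to $(\ln\ell)/\ell$. Anisotropic media can have the opposite sign.
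\end{abstract}

\maketitle

\section{Introduction}

Van der Waals and Casimir forces act within bodies as well as between them. Lifshitz theory \cite{DLP} describes them by the stress of the fluctuating electromagnetic field. This stress is infinite, and something must be subtracted from it. In a graded medium the subtraction has to follow the permittivity $\varepsilon$ and the permeability $\mu$ from point to point. How to do this has been studied in detail for planar media \cite{Grin,Parashar,Li}.

Efrat and Leonhardt \cite{EL} treated spherical media. They obtained a finite stress $\sigma=\sigma_E+\sigma_M$ by subtracting the outgoing wave and its first scattering, and found that it violates the Abraham identity
\begin{equation}
\nabla\cdot\sigma=\frac{\nabla\varepsilon}{\varepsilon}\tr\sigma_E+\frac{\nabla\mu}{\mu}\tr\sigma_M
\label{abraham}
\end{equation}
unless a pressure $p/2$ is added to both the electric and the magnetic part. They named this the van der Waals anomaly, after the trace anomaly \cite{Wald} that adds a term like dark energy to the energy--momentum tensor. A similar term appears in a one--dimensional chain of scatterers \cite{Chain}, but none was found in a scalar model with a different renormalization \cite{FMM}. So how much of the anomaly belongs to the medium, and how much to the subtraction?

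In this paper we answer this question for smooth three--dimensional media without symmetry. As groundwork we construct a finite stress that obeys Eq.~(\ref{abraham}) exactly, and we show that the pressure of Ref.~\cite{EL} has no local covariant extension to general media. An anomaly remains nevertheless. Without dispersion the energy density $u$ of a classical field satisfies $u+\tr\sigma=0$. Following Wald \cite{Wald} we take the failure of this relation as the anomalous pressure:
\begin{equation}
p=\tfrac14\,(u+\tr\sigma)\,.
\label{pdef}
\end{equation}

Our first result is that $p$ survives where dispersion should have become irrelevant. Enlarge a medium by a factor $\ell\to\infty$, keeping its resonance frequencies fixed. Then $p$ and the vacuum energy $U$ obey
\begin{eqnarray}
\int p\,d^3r&=&-\frac{\hbar c\,A}{64\pi^2\ell}+O(\ell^{-2})\,,\label{ptotal}\\
U&=&-\frac{\hbar c\,A}{16\pi^2}\,\frac{\ln\ell}{\ell}+\frac{\mathrm{const}}{\ell}+O(\ell^{-2})\,.\label{energylog}
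\end{eqnarray}
The number $A$ depends only on the static $\varepsilon$ and $\mu$ of the medium before enlargement. Neither the dispersion nor a local change of renormalization affects it. For isotropic media it is given by Eq.~(\ref{Aflat}).

Our second and main result is the sign. For every isotropic medium with static refractive index $n=\sqrt{\varepsilon\mu}$ and impedance $Z=\sqrt{\mu/\varepsilon}$,
\begin{equation}
A\ge\max\left\{\int\frac{|\nabla\ln n|^4}{288\,n}\,d^3r\,,\ \int\frac{|\nabla\ln Z|^4}{144\,n}\,d^3r\right\}.
\label{bound}
\end{equation}
The anomaly thus vanishes only if the static medium is homogeneous. In all other cases the total analogue of dark energy is negative for large $\ell$. Isotropy is essential here, for we also construct anisotropic media with $A<0$.

The quantity $A$ is a heat--kernel coefficient. Bordag, Kirsten and Vassilevich \cite{BKV98,BKV99} calculated it for nondispersive media with $\mu=1$, where it multiplies a divergence and produces a logarithm with an undetermined scale. They showed that it is positive for small $\varepsilon-1$, and left open whether it cancels for special profiles. Inequality (\ref{bound}) excludes this at any contrast. The geometrical form of $A$ is the static case of Osborn's anomaly for a position--dependent gauge coupling \cite{Osborn}. Our subtraction is the standard adiabatic one \cite{ParkerFulling,FMM}, and our proof of the sign uses systematic integration by parts in the manner of J\"ungel and Matthes \cite{JM}. Sign theorems for the vacuum energy of curved space are known for holographic theories in two spatial dimensions \cite{HW}. What we add is the limit (\ref{ptotal}) for dispersive media, the bound (\ref{bound}) with its anisotropic counterexample, and the obstruction to extending Ref.~\cite{EL}.

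\section{General media}

\subsection{Assumptions}

We work at zero temperature with $\varepsilon_0=\mu_0=1$ and quantize the field in a periodic cell. A body in vacuum is placed in a cell that contains it; $A$ does not depend on the choice of this cell. At imaginary frequency $ic\kappa$ the medium is described by the pair $m=(\varepsilon,\mu)$ of real symmetric tensors. They shall be smooth in $\bm r$, continuously differentiable in $\kappa\ge0$ and bounded below by a positive constant. Writing $\dot m=\partial_\kappa m$, we require that $\varepsilon,\mu\to\mathbb 1$ for $\kappa\to\infty$ and that
\begin{equation}
|\partial_{\bm r}^\alpha\,\dot m|\le c_\alpha(1+\kappa)^{-1-\eta}
\label{disp}
\end{equation}
for all spatial derivatives and some $\eta>0$. Lorentz oscillators have $\eta=2$. Conductors and sharp interfaces are excluded. For a pair $X=(X_E,X_M)$ of symmetric tensors we abbreviate $m\cdot X=\varepsilon^{ij}X_{Eij}+\mu^{ij}X_{Mij}$.

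\subsection{Field correlations}

Freeze the medium at one value of $\kappa$ and consider its real modes,
\begin{equation}
\nabla\times\bm E_a=\omega_a\,\mu\bm H_a\,,\quad\nabla\times\bm H_a=\omega_a\,\varepsilon\bm E_a\,,
\label{modes}
\end{equation}
with $\omega_a>0$ and $\int\bm E_a\cdot\varepsilon\bm E_a=\int\bm H_a\cdot\mu\bm H_a=1$. We need not separate polarizations. For $\bm r\neq\bm r_0$ the Green tensor $G$ of $\nabla\times\mu^{-1}\nabla\times+\,\kappa^2\varepsilon$ satisfies
\begin{equation}
-\kappa^2G=\sum_a\frac{\omega_a^2}{\omega_a^2+\kappa^2}\,\bm E_a(\bm r)\otimes\bm E_a(\bm r_0)\,,
\label{green}
\end{equation}
as the two sides differ by a completeness relation. In Lifshitz theory $\langle\bm E\otimes\bm E\rangle$ is the integral of Eq.~(\ref{green}) with $(\hbar c/\pi)\,d\kappa$, and $\langle\bm H\otimes\bm H\rangle$ is the same with $\bm H_a$ in place of $\bm E_a$. At coincident points the bare spectral correlations are therefore $\int_0^\infty e^{-\kappa^2t}K\,dt$, where $K=(K_E,K_M)$ is
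\begin{equation}
K(t,\bm r)=\sum_a\omega_a^2\,e^{-t\omega_a^2}\,\big(\bm E_a\otimes\bm E_a\,,\ \bm H_a\otimes\bm H_a\big)\,.
\label{K}
\end{equation}
The infinity now sits at $t=0$. There we have (Appendix A)
\begin{equation}
K\sim t^{-5/2}K_0+t^{-3/2}K_1+t^{-1/2}K_2+\dots\,,
\label{Kexp}
\end{equation}
where $K_j$ is a local expression in $m$ with $2j$ spatial derivatives in each term.

\subsection{Abraham identity}

To a pair $X$ of correlations belongs the stress
\begin{equation}
S(X)=\varepsilon X_E+\mu X_M-\tfrac12\,(m\cdot X)\,\mathbb 1\,.
\end{equation}
For tensor media the Abraham identity reads
\begin{equation}
\partial_iS^i_{\ j}(X)=-\tfrac12\,(\partial_jm)\cdot X\,.
\label{abrahamX}
\end{equation}
In isotropic media this is Eq.~(\ref{abraham}) at a single frequency.

Take $X=(\bm E_a\otimes\bm E_a,\bm H_a\otimes\bm H_a)$. The fields $\bm D_a=\varepsilon\bm E_a$ and $\bm B_a=\mu\bm H_a$ are free of divergence, so the two sides of Eq.~(\ref{abrahamX}) differ by
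\[
-\bm D_a\times(\nabla\times\bm E_a)-\bm B_a\times(\nabla\times\bm H_a)\,,
\]
which vanishes by Eq.~(\ref{modes}). The identity is linear in $X$ and hence holds for $K$ at every $t$. Since expansion (\ref{Kexp}) may be differentiated with respect to $\bm r$, it holds for each $K_j$ separately.

\subsection{Symmetric media}

Could one instead carry the pressure of Ref.~\cite{EL} over to general media? Let $\mu=1$, and let $\varepsilon-1$ be a small profile $\chi(\bm r)$ times a fixed function of $\kappa$. To first order in $\chi$, the violation of Eq.~(\ref{abraham}) obtained in Ref.~\cite{EL} is
\begin{equation}
\gamma\,\nabla\,\partial_z^2\chi\qquad\mbox{or}\qquad\gamma\,\nabla\Big(\partial_r^2-\frac1r\,\partial_r\Big)\chi
\label{ELlinear}
\end{equation}
in planar and spherical media respectively, with the same constant $\gamma\neq0$.

Suppose both came from one renormalization that is local, covariant under translations and rotations, and differentiable at $\chi=0$. Its first--order violation would be a covariant linear differential operator from scalars to vectors. Every such operator has the form $\nabla Q(\nabla^2)$ with a polynomial $Q$, and the planar formula forces $Q=\gamma\nabla^2$. For $\chi\propto1/r$ in a spherical layer this gives zero, whereas the spherical formula gives a multiple of $\nabla r^{-3}$. No such renormalization exists.

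\section{Renormalization}

\subsection{Finite stress}

We remove the first two terms of Eq.~(\ref{Kexp}):
\begin{equation}
C(\kappa;m)=\int_0^\infty e^{-\kappa^2t}\big(K-t^{-5/2}K_0-t^{-3/2}K_1\big)\,dt\,.
\label{C}
\end{equation}
This subtraction is local and of second order in derivatives. In isotropic media it amounts to subtracting a wave of geometrical optics from the Green tensor. Appendix A shows that $C$ is bounded and that
\begin{equation}
C(\kappa;m)=\frac{\sqrt\pi}{\kappa}\,K_2[m]+O(\kappa^{-3})
\label{Casy}
\end{equation}
for all $\kappa>0$. Both statements hold for spatial derivatives as well, uniformly in $\bm r$ and in the frozen media allowed by Eq.~(\ref{disp}). In particular $\kappa C$ is bounded.

Now we restore the dispersion, $m=m(\kappa)$, and define the stress and Brillouin's energy density:
\begin{equation}
\sigma=\frac{\hbar c}{\pi}\int_0^\infty\!S(C)\,d\kappa\,,\quad
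u=\frac{\hbar c}{2\pi}\int_0^\infty\!(m+\kappa\dot m)\cdot C\,d\kappa\,.
\label{sigmau}
\end{equation}
Every term of $K_2$ contains a spatial derivative of $m$, so $K_2[m(\kappa)]=O(\kappa^{-\eta})$ and both integrals converge. Moreover, $C$ inherits Eq.~(\ref{abrahamX}) from $K$, $K_0$ and $K_1$. The stress is finite in any of our media, and it satisfies the Abraham identity frequency by frequency.

\subsection{Energy}

The same stress follows from an energy. Consider the heat trace of the frozen medium (Appendix A),
\begin{equation}
\Theta=2+\sum_ae^{-t\omega_a^2}\sim\frac{A_0+A_1t+A_2t^2+\dots}{(4\pi t)^{3/2}}\,.
\label{theta}
\end{equation}
Each $A_j$ is the integral of a local density with $2j$ derivatives. We write $A[m]=A_2=\int{\cal A}\,d^3r$ and define
\begin{eqnarray}
f(\kappa;m)&=&-\int_0^\infty e^{-\kappa^2t}\left(\Theta-\frac{A_0+A_1t}{(4\pi t)^{3/2}}\right)\frac{dt}{t}\,,\nonumber\\
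U&=&\frac{\hbar c}{2\pi}\int_0^\infty f(\kappa;m(\kappa))\,d\kappa\,.
\end{eqnarray}
The integral converges, because $f=O(\ln\kappa)$ for small $\kappa$ and $f=-A[m]/(8\pi\kappa)+O(\kappa^{-3})$ for large $\kappa$.

First--order perturbation theory gives
\[
\delta\omega_a^2=-\omega_a^2\int(\bm E_a\cdot\delta\varepsilon\,\bm E_a+\bm H_a\cdot\delta\mu\,\bm H_a)\,d^3r\,,
\]
where degenerate levels are summed over. Hence $\delta\Theta=t\int\delta m\cdot K\,d^3r$. We integrate this along a path of media and compare powers of $t$, which the uniform remainders permit. We get
\begin{equation}
K_j=\frac{1}{(4\pi)^{3/2}}\frac{\delta A_j}{\delta m}\,,\qquad\frac{\delta f}{\delta m}=-C\,.
\label{virtual}
\end{equation}
The second relation is the principle of virtual work.

Multiplying $\varepsilon$ and $\mu$ by $\lambda$ divides all $\omega_a$ by $\lambda$. Therefore $f(\kappa;\lambda m)=f(\lambda\kappa;m)$, and at frozen $m$
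\begin{equation}
\kappa\,\partial_\kappa f=-\int m\cdot C\,d^3r\,.
\label{scale}
\end{equation}
Together with Eq.~(\ref{virtual}) this gives the total derivative $\kappa\,df/d\kappa=-\int(m+\kappa\dot m)\cdot C\,d^3r$. Since $\kappa f$ vanishes at both ends of the spectrum, integration by parts yields $\int u\,d^3r=U$.

\subsection{Anomalous pressure}

As $\tr S(C)=-\frac12m\cdot C$, definition (\ref{pdef}) becomes
\begin{equation}
p=\frac{\hbar c}{8\pi}\int_0^\infty\kappa\,\dot m\cdot C\,d\kappa\,.
\label{pexact}
\end{equation}
This is the renormalized version of the dispersive trace found for planar media in Ref.~\cite{Parashar}. It plays the role that the pressure has in Ref.~\cite{EL}. Indeed, the traceless part of the energy and stress is obtained by taking $p$ from $u$ and $(p/2)\mathbb 1$ from each of $\sigma_E$ and $\sigma_M$. In isotropic media this part violates Eq.~(\ref{abraham}) by $-n^3\nabla(p/n^3)$ at each frequency, and adding the pressure back repairs it.

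Now enlarge the medium and its cell, $m(\bm r,\kappa)\to m(\bm r/\ell,\kappa)$. The $\omega_a$ are divided by $\ell$ and the modes by $\ell^{3/2}$. At the point $\ell\bm r$ we must therefore replace $C(\kappa;m)$ by $\ell^{-3}C(\ell\kappa;m)$ evaluated at $\bm r$:
\begin{equation}
\ell^4p(\ell\bm r)=\frac{\hbar c}{8\pi}\int_0^\infty\dot m\cdot\ell\kappa\,C(\ell\kappa;m(\kappa))\,d\kappa\,.
\end{equation}
By Eq.~(\ref{Casy}) and the boundedness of $\kappa C$, the factor $\ell\kappa\,C$ differs from $\sqrt\pi K_2$ by at most a constant times $\min\{1,(\ell\kappa)^{-2}\}$. This function has the integral $2/\ell$, and $\dot m$ is bounded. With Eq.~(\ref{virtual}) we obtain
\begin{equation}
\ell^4p(\ell\bm r)=\frac{\hbar c}{64\pi^2}\int_0^\infty\dot m\cdot\frac{\delta A}{\delta m}\,d\kappa+O(\ell^{-1})\,.
\label{plocal}
\end{equation}
The pressure has become local. By the definition of the functional derivative, the integrand equals $d{\cal A}/d\kappa$ up to a spatial divergence. As $\cal A$ vanishes in vacuum, only the static end of the spectrum contributes:
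\begin{equation}
p(\ell\bm r)=-\frac{\hbar c}{64\pi^2\ell^4}\left({\cal A}[m(0)]+\nabla\cdot\bm J+O(\ell^{-1})\right).
\end{equation}
At this order the law of dispersion enters only the local vector field $\bm J$, which drops out of the volume integral. This proves Eq.~(\ref{ptotal}) with $A=A[m(0)]$. Dispersion acts like a heavy regulator field in particle physics: it leaves a finite remainder when it is sent to infinity.

Enlargement turns $f(\kappa;m)$ into $f(\ell\kappa;m)$, so Eq.~(\ref{scale}) gives $\ell\,dU/d\ell=\int\tr\sigma\,d^3r$. Consequently
\begin{equation}
\frac{d(\ell U)}{d\ell}=4\int p\,d^3r\,,
\label{virial}
\end{equation}
and integrating Eq.~(\ref{ptotal}) over $\ell$ proves Eq.~(\ref{energylog}).

The correlations carry the same logarithm. In $\int C(\ell\kappa;m(\kappa))\,d\kappa$ the range $\kappa<1/\ell$ contributes $O(1/\ell)$, and so does the remainder of Eq.~(\ref{Casy}) for $\kappa>1/\ell$. What is left is $(\sqrt\pi/\ell)\int_{1/\ell}^\infty K_2\,d\kappa/\kappa$. Since $K_2[m(\kappa)]$ is Lipschitz at $\kappa=0$ and decays at infinity, we find
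\begin{equation}
\langle\bm E\otimes\bm E\rangle(\ell\bm r)=\frac{\hbar c}{8\pi^2\ell^4}\left(\frac{\delta A}{\delta\varepsilon}\,\ln\ell+O(1)\right),
\label{EElog}
\end{equation}
and likewise for $\bm H$ and $\mu$.

\subsection{Universality}

By a local change of renormalization we mean adding finitely many monomials in the spatial derivatives of $m$. Their coefficients may depend on $m$, and they are integrated over frequency with fixed weights for which the integrals converge. A term with $k$ derivatives changes $U$ by a multiple of $\ell^{3-k}$. The terms with $k=0$ and $k=2$ are the bulk and square--gradient energies of the material. They may be large, but no term of this kind produces a logarithm.

If the stress is changed in accordance with virtual work, Eq.~(\ref{virial}) still holds. Then $\int p\,d^3r$ changes by multiples of $(4-k)\,\ell^{3-k}$, and the term in $1/\ell$ has coefficient zero. The coefficient $A$ in Eqs.~(\ref{ptotal}) and (\ref{energylog}) is thus the same in all these renormalizations. The anomaly can be removed only if $A=0$.

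\section{Sign of the anomaly}

\subsection{Optical geometry}

From now on $\varepsilon$ and $\mu$ denote static values. A medium without birefringence defines a metric $g_{ij}$ and an impedance $Z=e^{2\varphi}$ by
\begin{equation}
\varepsilon^{ij}=Z^{-1}\sqrt g\,g^{ij}\,,\qquad\mu^{ij}=Z\sqrt g\,g^{ij}\,.
\label{geometry}
\end{equation}
Let $\Ric^\circ$ be the traceless part of the Ricci tensor. With derivatives and norms taken in the metric $g$, Appendix B gives
\begin{eqnarray}
A&=&\int\Big(\tfrac15|\Ric^\circ|^2-2\,\Ric^\circ(\nabla\varphi,\nabla\varphi)\nonumber\\
&&\qquad+\,|\nabla\varphi|^4+(\nabla^2\varphi)^2\Big)\sqrt g\,d^3r\,.
\label{Ageo}
\end{eqnarray}
The second term has no definite sign, and at a given point it can outweigh the other three.

\subsection{Isotropic media}

In isotropic media $g_{ij}=\psi^{-2}\delta_{ij}$ with $\psi=1/n$. Using ordinary Cartesian derivatives we define
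\begin{eqnarray}
&&\bm v=\frac{\nabla\psi}{\psi}\,,\quad\Psi=\frac{\nabla\otimes\nabla\psi}{\psi}\,,\quad b=\tr\Psi\,,\quad q=|\bm v|^2,\nonumber\\
&&\bm w=\nabla\varphi\,,\quad\Phi=\nabla\otimes\nabla\varphi\,,\quad h=\tr\Phi\,,\quad y=\bm v\cdot\bm w\,.\qquad
\label{defs}
\end{eqnarray}
Then $\sqrt g=\psi^{-3}$ and $\Ric^\circ=\Psi^\circ=\Psi-(b/3)\mathbb 1$, and the covariant Laplacian of $\varphi$ is $\psi^2(h-y)$. Equation (\ref{Ageo}) becomes
\begin{equation}
A=\int\!\Big(\tfrac15|\Psi^\circ|^2-2\bm w\cdot\Psi^\circ\bm w+|\bm w|^4+(h-y)^2\Big)\psi\,d^3r\,.
\label{Aflat}
\end{equation}
For constant impedance only the first term is present. It vanishes throughout a region exactly when $1/n=c_0+\bm c_1\cdot\bm r+c_2r^2$ there. These are the spaces of constant curvature, such as Maxwell's fish eye, in which Ref.~\cite{EL} found no anomaly either.

In general the indefinite term must be controlled globally. In Appendix C we add four divergences to the integrand and obtain the exact identity
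\begin{eqnarray}
A&=&\int\Big[\tfrac23|\Phi+P|^2+\tfrac13(h-y)^2+\tfrac13y^2+\tfrac2{15}\big(b-\tfrac98q\big)^2\nonumber\\
&&\qquad+\big(|\bm w|^2-\tfrac16q\big)^2+\tfrac1{288}\,q^2\Big]\psi\,d^3r
\label{squares}
\end{eqnarray}
with $P=\frac12(\bm v\otimes\bm w+\bm w\otimes\bm v)$. No term is negative. The last two terms may also be written as $\frac1{32}(q-\frac{16}3|\bm w|^2)^2+\frac19|\bm w|^4$. Since $q=|\nabla\ln n|^2$ and $\bm w=\frac12\nabla\ln Z$, the two forms give the two bounds in Eq.~(\ref{bound}). Hence $A>0$ unless both $n$ and $Z$ are constant. Note that this concerns the total anomaly; we make no claim about the sign of $p$ at individual points.

\subsection{Anisotropic media}

The sign does not follow from a general positivity principle. Embed a closed surface of genus two in the cell and thicken it to a layer with transverse coordinate $s$. Give the layer the metric $g_{\rm hyp}+ds^2$, where $g_{\rm hyp}$ has Gaussian curvature $-1$ and therefore area $4\pi$. Let $\varphi=2\sin(s/2)$, let $s$ run through $N$ periods, and continue $g$ and $\varphi$ smoothly to the rest of the cell. The continuation can be chosen independent of $N$, because the data in the layer are periodic in $s$.

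In the layer $\Ric^\circ$ has the eigenvalues $-\frac13,-\frac13$ and, along $s$, $\frac23$. The average of the integrand in Eq.~(\ref{Ageo}) is
\begin{equation}
\frac2{15}-\frac43\cdot\frac12+\frac38+\frac18=-\frac1{30}\,.
\end{equation}
Each period has volume $16\pi^2$, so $A=\mathrm{const}-8\pi^2N/15$, which is negative for large $N$. Equation (\ref{geometry}) turns this geometry into a medium. A large common factor $\lambda$ makes $\varepsilon,\mu>\mathbb 1$ and merely divides $A$ by $\lambda$. These tensors are then the static values of a Lorentz medium that meets all our assumptions.

\section{Dilute gases}

\subsection{Pair forces}

Let $\varepsilon=1+\chi_E$ and $\mu=1+\chi_M$. To second order in the susceptibilities, Eq.~(\ref{Aflat}) gives
\begin{eqnarray}
A&=&\frac1{240}\int\Big[23(\nabla^2\chi_E)^2+23(\nabla^2\chi_M)^2\nonumber\\
&&\qquad\qquad-\,14\,\nabla^2\chi_E\,\nabla^2\chi_M\Big]d^3r\,.
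\label{dilute}
\end{eqnarray}
For $\chi_M=0$ this is the value of Ref.~\cite{BKV99}.

We can check Eqs.~(\ref{energylog}) and (\ref{dilute}) independently. Two atoms with polarizability $\alpha$ at a large distance $d$ have the energy $-23\hbar c\,\alpha^2/(64\pi^3d^7)$ \cite{CP}. We sum over pairs with number density $\rho=\chi_E/\alpha$ and expand the density of the second atom about the position of the first. The logarithm comes from the term $d^4\nabla^4\rho/120$ of the angular average. It equals $-23\hbar c/(3840\pi^2)$ times $\ell^{-1}\ln\ell\int(\nabla^2\chi_E)^2d^3r$, as it should. The mixed term likewise reproduces the coefficient $-7$ of electric--magnetic pairs \cite{FS}. Inequality (\ref{bound}) says that many--body forces never reverse this sign in isotropic media, however dense they are.

\subsection{Estimation}

What does this imply for the experiment with cold atoms proposed in Ref.~\cite{EL}? The following is an estimate to logarithmic accuracy that treats the gas as a continuous dielectric. Let the density vary with a wavenumber $k$ far below the resonance wavenumber $\kappa_0$. According to Eqs.~(\ref{EElog}) and (\ref{dilute}) an atom feels the potential
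\begin{equation}
V\approx-\frac{23\,\hbar c\,\alpha^2}{1920\,\pi^2}\,\ln\frac{\kappa_0}{k}\ \nabla^4\rho\,.
\end{equation}
For $\rho=2\rho_0\sin^2kz$ the average of $\nabla^4\rho$ over the atoms is $8k^4\rho_0$. Relative to the kinetic energy $E_k$ of an atom of mass $M$, the level shift is
\begin{equation}
\frac{\langle V\rangle}{E_k}\approx-\frac{46}{15}\,\delta_0\,\frac{k^2}{\kappa_0^2}\,\ln\frac{\kappa_0}{k}\,,\quad
\delta_0=\frac{Mc\,\rho_0\alpha^2\kappa_0^2}{16\pi^2\hbar}\,.
\end{equation}
Here $\delta_0$ is the relative shift estimated in Ref.~\cite{EL}. A relative shift that is independent of $k$, like $\delta_0$, corresponds to a square--gradient energy, which macroscopic electromagnetism leaves undetermined. The universal shift is smaller, about $0.07\,\delta_0$ in magnitude at $k=\kappa_0/10$. It can be recognized by its dependence on $k$ and by its sign.

\appendix

\section{Asymptotics}

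We rely on the following standard theorem \cite{Gilkey}. Let $\Delta$ be a self--adjoint elliptic system of second order on a closed three--manifold. Its leading symbol must be positive definite, but need not be scalar. Let $L$ be a differential operator of second order. For $t\to0$, the kernels of $e^{-t\Delta}$ and $Le^{-t\Delta}$ at coincident points have expansions in $t^{j-3/2}$ and $t^{j-5/2}$, respectively, with $j=0,1,\dots$ and with local coefficients. The expansions hold with all spatial derivatives. For $t\le1$ each remainder is bounded in terms of the ellipticity constant and finitely many derivatives of the coefficients of the operators.

The Maxwell operator $L=\varepsilon^{-1}\nabla\times\mu^{-1}\nabla\times$ is not elliptic. We therefore choose a smooth function $\varrho>0$ and introduce
\begin{equation}
\Delta=L-\nabla\,\varrho^{-1}\nabla\cdot\varepsilon\,,\qquad\Delta_0=-\varrho^{-1}\nabla\cdot\varepsilon\nabla\,,
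\end{equation}
acting on vectors and scalars. They are self--adjoint with the weights $\varepsilon$ and $\varrho$. The leading symbol of $\Delta$ has the quadratic form
\[
(\bm k\times\bm E)\cdot\mu^{-1}(\bm k\times\bm E)+\varrho^{-1}(\bm k\cdot\varepsilon\bm E)^2\,,
\]
which is positive definite. The two parts of $\Delta$ annihilate each other, so $Le^{-t\Delta}=Le^{-tL}$ for any $\varrho$. At coincident points the kernel of this operator is $K_E\,\varepsilon$. The theorem gives Eq.~(\ref{Kexp}) for $K_E$, and exchanging $\varepsilon$ and $\mu$ gives it for $K_M$. The number of derivatives in $K_j$ follows from scaling.

By the Hodge decomposition, the spectrum of $\Delta$ consists of the $\omega_a^2$, the nonzero eigenvalues of $\Delta_0$, and three zero modes. As $\Delta_0$ has one zero mode,
\begin{equation}
\Theta=\mathrm{Tr}\,e^{-t\Delta}-\mathrm{Tr}\,e^{-t\Delta_0}\,,
\label{traces}
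\end{equation}
which gives Eq.~(\ref{theta}).

Our frozen media are uniformly bounded and uniformly positive. By the min--max principle their lowest $\omega_a$ has a uniform positive lower bound. Hence $K$ and its derivatives decay exponentially for $t\ge1$. The bracket in Eq.~(\ref{C}) is thus $O(t^{-3/2})$ for $t\ge1$, and it equals $t^{-1/2}K_2+O(t^{1/2})$ for all $t>0$. It is therefore integrable, which bounds $C$, and its Laplace transform obeys Eq.~(\ref{Casy}). The estimates of $f$ follow in the same way, using $\Theta\to2$ for $t\to\infty$.

In isotropic media $\Delta$ can be chosen to have a scalar symbol (Appendix B). At nearby points with optical distance $s$, expansion (\ref{Kexp}) then acquires the factor $e^{-s^2/4t}$ and a leading term in $t^{-7/2}$ whose coefficient vanishes at $s=0$. The Laplace transform of the terms up to $t^{-3/2}$ is $e^{-\kappa s}$ times a polynomial in $\kappa$ and $1/s$. This is a wave of geometrical optics. The remaining terms are $O(t^{-1/2})$ uniformly in $s$. Subtracting the wave from Eq.~(\ref{green}) and letting $\bm r_0\to\bm r$ therefore gives Eq.~(\ref{C}) by dominated convergence.

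\section{Heat coefficients}

In this appendix all derivatives refer to the metric $g$. For the media of Eq.~(\ref{geometry}) we choose $\varrho=\sqrt g/Z$. Then $\Delta_0$ and $\Delta$ are the Hodge Laplacians on functions and one--forms for the measure $e^{-2\varphi}\sqrt g\,d^3r$. Conjugated with $e^{\varphi}$ they take the form $-\nabla^2+Y$ of Witten's Laplacians \cite{Witten}, with
\begin{equation}
Y_0=|\nabla\varphi|^2-\nabla^2\varphi\,,\qquad Y_1=Y_0\mathbb 1+\Ric+2\nabla\nabla\varphi\,.
\end{equation}
For such an operator on a bundle with curvature $\Omega$, the first three coefficients of $(4\pi t)^{3/2}\,\mathrm{Tr}\,e^{-t\Delta}$ are the integrals of the traces of $1$, of $R/6-Y$, and of
\begin{equation}
\tfrac12\big(Y-\tfrac16R\big)^2+\tfrac1{12}\Omega_{ij}\Omega^{ij}+\tfrac1{180}\big(|\mathrm{Riem}|^2-|\Ric|^2\big)\,,
\label{a4}
\end{equation}
where $R$ is the curvature scalar \cite{Gilkey,Vassilevich}. The first two give the terms we subtract,
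\begin{equation}
A_0=2\!\int\!\sqrt g\,d^3r\,,\quad A_1=-\!\int\!\big(2|\nabla\varphi|^2+\tfrac23R\big)\sqrt g\,d^3r\,.
\end{equation}

For $A=A_2$ we take the difference (\ref{traces}) of expression (\ref{a4}). Its first term contributes
\begin{eqnarray}
&&\big(Y_0-\tfrac16R\big)\big(Y_0+\tfrac56R+2\nabla^2\varphi\big)+\tfrac12|\Ric+2\nabla\nabla\varphi|^2\nonumber\\
&&=|\nabla\varphi|^4-(\nabla^2\varphi)^2+\tfrac23R|\nabla\varphi|^2+2|\nabla\nabla\varphi|^2\nonumber\\
&&\quad+\,2R^{ij}\nabla_i\nabla_j\varphi-R\,\nabla^2\varphi+\tfrac12|\Ric|^2-\tfrac5{36}R^2\,.\qquad
\label{first}
\end{eqnarray}
On one--forms $\tr\Omega_{ij}\Omega^{ij}=-|\mathrm{Riem}|^2$, and in three dimensions $|\mathrm{Riem}|^2=4|\Ric|^2-R^2$. The other two terms thus contribute $-\frac3{10}|\Ric|^2+\frac{13}{180}R^2$.

The pure curvature terms add up to $\frac15|\Ric|^2-\frac1{15}R^2=\frac15|\Ric^\circ|^2$. The two terms of Eq.~(\ref{first}) that are linear in $\varphi$ cancel under the integral by the contracted Bianchi identity. Finally, Bochner's formula lets us replace $|\nabla\nabla\varphi|^2$ by $(\nabla^2\varphi)^2-\Ric(\nabla\varphi,\nabla\varphi)$ under the integral. The result is Eq.~(\ref{Ageo}).

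\section{Sum of squares}

We use definitions (\ref{defs}), for which $\partial_iv_j=\Psi_{ij}-v_iv_j$. Direct differentiation gives
\begin{eqnarray}
D_1&=&\psi^{-1}\nabla\cdot\psi\big(\Psi\bm v-b\bm v+\tfrac12q\bm v\big)\nonumber\\
&=&|\Psi|^2-b^2+\tfrac32bq-q^2\,,\nonumber\\
D_2&=&\psi^{-1}\nabla\cdot(\psi\,y\,\bm w)=\bm w\cdot\Psi\bm w+\bm v\cdot\Phi\bm w+yh\,,\nonumber\\
D_3&=&\psi^{-1}\nabla\cdot(\psi\,|\bm w|^2\bm v)=b|\bm w|^2+2\,\bm v\cdot\Phi\bm w\,,\nonumber\\
D_4&=&\psi^{-1}\nabla\cdot\psi\,(\Phi\bm w-h\bm w)\nonumber\\
&=&|\Phi|^2-h^2+\bm v\cdot\Phi\bm w-yh\,.
\end{eqnarray}
Each $\psi D_i$ integrates to zero over the cell. The bracket in Eq.~(\ref{Aflat}) is
\[
I=\tfrac15|\Psi|^2-\tfrac1{15}b^2-2\,\bm w\cdot\Psi\bm w+\tfrac23b|\bm w|^2+|\bm w|^4+(h-y)^2.
\]
Adding the divergences we get
\begin{eqnarray}
&&I-\tfrac15D_1+2D_2-\tfrac23D_3+\tfrac23D_4\nonumber\\
&&=\big(\tfrac2{15}b^2-\tfrac3{10}bq+\tfrac15q^2\big)+\big(\tfrac23|\Phi|^2+\tfrac43\,\bm v\cdot\Phi\bm w\big)\nonumber\\
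&&\quad+\,\tfrac13h^2-\tfrac23yh+y^2+|\bm w|^4\,.
\label{sum}
\end{eqnarray}
The first bracket equals $\frac2{15}(b-\frac98q)^2+\frac1{32}q^2$. For the second we use $\tr\Phi P=\bm v\cdot\Phi\bm w$ and $|P|^2=\frac12(q|\bm w|^2+y^2)$, and find that it equals $\frac23|\Phi+P|^2-\frac13q|\bm w|^2-\frac13y^2$. The terms in $h$ and $y$ then combine to $\frac13(h-y)^2+\frac13y^2$. There remains
\begin{equation}
|\bm w|^4-\tfrac13q|\bm w|^2+\tfrac1{32}q^2=\big(|\bm w|^2-\tfrac16q\big)^2+\tfrac1{288}q^2\,,
\end{equation}
which completes the proof of Eq.~(\ref{squares}).

\begin{thebibliography}{99}

\bibitem{DLP} I. E. Dzyaloshinskii, E. M. Lifshitz, and L. P. Pitaevskii, The general theory of van der Waals forces, Adv. Phys. {\bf 10}, 165 (1961).

\bibitem{Grin} I. Griniasty and U. Leonhardt, Casimir stress inside planar materials, Phys. Rev. A {\bf 96}, 032123 (2017).

\bibitem{Parashar} P. Parashar, K. A. Milton, Y. Li, H. Day, X. Guo, S. A. Fulling, and I. Cavero-Pel\'aez, Quantum electromagnetic stress tensor in an inhomogeneous medium, arXiv:1804.04045.

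\bibitem{Li} Y. Li, K. A. Milton, X. Guo, G. Kennedy, and S. A. Fulling, Casimir forces in inhomogeneous media: renormalization and the principle of virtual work, arXiv:1901.09111.

\bibitem{EL} I. Y. Efrat and U. Leonhardt, Van der Waals anomaly, arXiv:2109.08092.

\bibitem{Wald} R. M. Wald, Trace anomaly of a conformally invariant quantum field in curved spacetime, Phys. Rev. D {\bf 17}, 1477 (1978).

\bibitem{Chain} H. H\"orner, L. M. Rachbauer, S. Rotter, and U. Leonhardt, Van der Waals chain: A simple model for Casimir forces in dielectrics, Phys. Rev. B {\bf 108}, 235430 (2023).

\bibitem{FMM} S. A. Franchino-Vi\~nas, M. N. Manti\~nan, and F. D. Mazzitelli, Quantum vacuum fluctuations and the principle of virtual work in inhomogeneous backgrounds, arXiv:2110.14692.

\bibitem{BKV98} M. Bordag, K. Kirsten, and D. V. Vassilevich, Path integral quantization of electrodynamics in dielectric media, arXiv:hep-th/9709084.

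\bibitem{BKV99} M. Bordag, K. Kirsten, and D. Vassilevich, Ground state energy for a penetrable sphere and for a dielectric ball, Phys. Rev. D {\bf 59}, 085011 (1999).

\bibitem{Osborn} H. Osborn, Local couplings and $Sl(2,R)$ invariance for gauge theories at one loop, arXiv:hep-th/0302119.

\bibitem{ParkerFulling} L. Parker and S. A. Fulling, Adiabatic regularization of the energy--momentum tensor of a quantized field in homogeneous spaces, Phys. Rev. D {\bf 9}, 341 (1974).

\bibitem{JM} A. J\"ungel and D. Matthes, An algorithmic construction of entropies in higher--order nonlinear PDEs, Nonlinearity {\bf 19}, 633 (2006).

\bibitem{HW} A. Hickling and T. Wiseman, Vacuum energy is non--positive for (2+1)--dimensional holographic CFTs, arXiv:1508.04460.

\bibitem{CP} H. B. G. Casimir and D. Polder, The influence of retardation on the London--van der Waals forces, Phys. Rev. {\bf 73}, 360 (1948).

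\bibitem{FS} G. Feinberg and J. Sucher, General theory of the van der Waals interaction: A model--independent approach, Phys. Rev. A {\bf 2}, 2395 (1970).

\bibitem{Gilkey} P. B. Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed. (CRC Press, Boca Raton, 1995), Chaps.~1 and 4.

\bibitem{Witten} E. Witten, Supersymmetry and Morse theory, J. Diff. Geom. {\bf 17}, 661 (1982).

\bibitem{Vassilevich} D. V. Vassilevich, Heat kernel expansion: user's manual, Phys. Rep. {\bf 388}, 279 (2003).

\end{thebibliography}
\end{document}
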